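# The exact worst-case risk of the Chao estimator and the sharp minimax constant for support size estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the support size from $n$ samples when every nonzero probability is at least $1/k$. First, we determine the worst-case mean squared error of the modified Chao estimator, improving both the main term and the remainder in the bound of Rajaraman, Chandra, Thangaraj and Suresh. Second, we determine the best risk attainable by any estimator. It is $(\frac14+o(1))k^2\exp(-4\sqrt{n\log k/k})$ for $n=o(k\log^{1/3}k)$, and we find it within polylogarithmic factors for all $n\le k\log k/(\pi^2+4)$. For subpolynomial accuracy $\epsilon$, the sample complexity of additive error $\epsilon k$ is therefore asymptotic to $\frac{k}{4\log k}\log^2\frac1{2\epsilon}$. This closes the gap left by Wu and Yang.

## 1. Introduction

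Let $k\ge2$, and let $\Delta_k$ be the set of distributions $P$ on $\mathbb N$ whose nonzero masses are at least $1/k$. Let $S(P)$ be the support size. We observe $N$ independent samples from $P$. In the *Poisson model* $N\sim\mathrm{Poi}(n)$, and in the *fixed-size model* $N=n$. Put
$$r=n/k,\qquad \ell=\log k,\qquad \lambda_x=np_x .$$
Sums over $x$ run over the support. They have at most $k$ terms, with $\lambda_x\ge r$ and $\sum_x\lambda_x=n$. In the Poisson model the counts $N_x\sim\mathrm{Poi}(\lambda_x)$ are independent. Let $\varphi_j$ be the number of support points seen exactly $j$ times. The letters $C,c$ denote positive absolute constants.

The modified Chao estimator [1, 2] of the number $\varphi_0$ of unseen symbols is
$$\hat U=\frac{\varphi_1^2}{2(\varphi_2+1)}.$$
Adding the number of observed symbols gives an estimator of $S(P)$ with the same error. We study the worst-case mean squared error (MSE) of $\hat U$ in the Poisson model, and the minimax MSE in both models:
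$$\mathcal E_{n,k}=\sup_{P\in\Delta_k}\mathbb E(\hat U-\varphi_0)^2,\qquad R^*_{n,k}=\inf_{\hat S}\sup_{P\in\Delta_k}\mathbb E(\hat S-S(P))^2 .$$
Let $n^*(k,\epsilon)$ be the least fixed sample size for which some estimator satisfies $\Pr(|\hat S-S(P)|\ge\epsilon k)\le0.1$ for all $P\in\Delta_k$.

### Previous results

**The Chao estimator.** Rajaraman, Chandra, Thangaraj and Suresh [2] proved
$$\mathcal E_{n,k}\le \frac{k^2e^{-2r}}{(1+r/\alpha)^4}+\varepsilon(n,k),\tag{1}$$
where $\alpha=0.5569\ldots$ solves $\alpha^2=4e^{-2-\alpha}$. Their remainder satisfies $\varepsilon(n,k)\ge k^{8/5}r^{-12/5}$ and has order $k^{8/5}$ when $n\asymp k$. I know of no later improvement.

**General estimators.** Valiant and Valiant [3] showed that the sample complexity has order $k/\log k$ for constant accuracy. The best bounds I know of are due to Wu and Yang [4]. For $\epsilon\to0$ with $\epsilon=k^{-o(1)}$, they proved
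$$\frac{1+o(1)}{2e^2}\,\frac{k}{\ell}\log^2\frac1\epsilon\le n^*(k,\epsilon)\le\frac{1+o(1)}{2.494}\,\frac{k}{\ell}\log^2\frac1\epsilon .\tag{2}$$
For $1/\ell\ll r\ll\ell$, their Propositions 1 and 3 (arXiv numbering) give
$$k^2e^{-(2\sqrt2\,e+o(1))\sqrt{r\ell}}\le R^*_{n,k}\le k^2e^{-(3.158+o(1))\sqrt{r\ell}}.\tag{3}$$
Their Theorem 1 displays half of these constants, $\sqrt2e$ and $1.579$. Those are the values for the root MSE, and (3) is the form that agrees with their propositions and with (2). For $r\asymp\ell$, they determine $\log(k^2/R^*_{n,k})$ up to a constant factor.

Chien and Milenkovic [5] improved the estimator of [4] by numerical optimization. Polyanskiy and Wu [6] found sharp exponents for the related distinct elements and species extrapolation problems. The related problem of testing support size has been settled up to constant factors [7, 8].

### New results

For $r>0$, let $a=a(r)$ be the positive solution of
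$$a^2=\max_{u>0}\frac{r}{r+a+u}\,u^2e^{-a-u},\qquad\text{and put}\qquad b(r)=\frac{e^{-r}}{(1+r/a(r))^2}.\tag{4}$$
The maximum is positive, continuous and decreasing in $a$, and it is less than $4e^{-2-a}$. Hence the solution exists and is unique, and $a(r)<\alpha$ for every $r$.

**Theorem 1.** For all $k\ge2$ and $n>0$,
$$\left|\mathcal E_{n,k}-\frac{k^2e^{-2r}}{(1+r/a(r))^4}\right|\le Cke^{-r}(r+r^{-2}).$$

This improves (1) in three ways.

- The main term is strictly smaller for every $r$. At $n=k$ we have $a(1)\approx0.352$, and the gain is a factor of about $3.6$.
- The remainder is smaller by a factor of at least $ck^{3/5}$ for every $n$.
- The estimate is two-sided. In particular, $\mathcal E_{n,k}\sim k^2b(r)^2$ whenever $\sqrt k\ll n\le k(\ell-6\log\ell)$.

Any further gain in the main term therefore requires a different estimator. To describe the optimal risk, let $\rho_0=1/(\pi^2+4)$. For $0<r\le\rho_0L$, define
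$$\theta=\arcsin\big(\pi\sqrt{r/L}\big),\qquad G(r,L)=\frac L\pi(\theta+\sin\theta\cos\theta).\tag{5}$$

**Theorem 2.** The following hold in both sampling models.

(a) If $k\to\infty$ and $n=o(k\log^{1/3}k)$, then
$$R^*_{n,k}=(1+o(1))\,\frac{k^2}{4}\exp\left(-4\sqrt{\frac{n\log k}{k}}\right).$$

(b) For all sufficiently large $k$ and all $0<n\le\rho_0k\log k$,
$$\ell^{-2}\,k^2e^{-2G(r,\ell)}\le R^*_{n,k}\le\ell^{2}\,k^2e^{-2G(r,\ell)}.$$

The upper bounds are attained by explicit estimators. Since $G(r,\ell)\sim2\sqrt{r\ell}$ for $r=o(\ell)$, the sharp constant in (3) is $4$ throughout its range.

**Corollary 3.** Fix $\epsilon_0<1/2$ and let $k\to\infty$. If $\epsilon\le\epsilon_0$ and $\epsilon=k^{-o(1)}$, then
$$n^*(k,\epsilon)\sim\frac{k}{4\log k}\log^2\frac1{2\epsilon}.$$
If $\epsilon=k^{-\beta}$ with fixed $0<\beta\le0.46$, then $n^*(k,\epsilon)\sim\pi^{-2}\sin^2\theta\cdot k\log k$, where $\theta\in(0,\pi/2)$ solves $\theta+\sin\theta\cos\theta=\pi\beta$.

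Theorem 2 covers risks from order $k^2$ down to about $k^{1.073}$. We do not determine the minimax exponent for $n>\rho_0k\log k$.

**Sources of the methods.** The lower bound uses two composite hypotheses, as in [4]. Complex analysis was applied to related estimation problems in [6]. The function in Proposition 6 comes from the classical Bernstein–Akhiezer best approximation of $1/(1+x^2)$ by entire functions of exponential type [9]. The priors in Section 4 are modelled on Clark measures [10]. All properties of these objects that we need are proved below.

## 2. The Chao estimator

Write $m_j=\mathbb E\varphi_j$ and $\psi_t(\lambda)=(1-t\lambda)^2e^{-\lambda}$. The quadratic
$$\sum_x\psi_t(\lambda_x)=m_0-2tm_1+2t^2m_2$$
is minimized at $t_P=m_1/(2m_2)\in(0,1/r]$. Its minimum is
$$B(P)=m_0-\frac{m_1^2}{2m_2}\ge0 .$$

**Lemma 4.** $kb(r)-3(1+r^{-2})\le\sup_{P\in\Delta_k}B(P)\le kb(r)$.

*Proof.* Let $t_*=1/(r+a)$. The function $\psi_{t_*}(\lambda)/\lambda$ decreases on $[r,r+a]$ and equals $b(r)/r$ at $\lambda=r$. By (4), its maximum on $(r+a,\infty)$ is also $b(r)/r$, attained at some point $y$. Hence
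$$B(P)\le\sum_x\psi_{t_*}(\lambda_x)\le\frac{b(r)}r\sum_x\lambda_x=kb(r).$$

At $t=t_*$, the derivative $\partial_t\psi_t(r)$ is negative and $\partial_t\psi_t(y)$ is positive. So there are $w_1,w_2>0$ with $w_1r+w_2y=n$ such that the convex function $t\mapsto w_1\psi_t(r)+w_2\psi_t(y)$ is minimized at $t_*$. Its minimum is $kb(r)$.

Take $\lfloor w_1\rfloor$ rates equal to $r$ and $\lfloor w_2\rfloor$ rates equal to $y$, and increase one of them so that the sum is $n$. If both floors vanish, take the single rate $n$. This defines some $P\in\Delta_k$. For $0\le t\le1/r$ we have $0\le\psi_t\le1+r^{-2}$. The two roundings and the one increase therefore lower the sum by at most $3(1+r^{-2})$. Taking $t=t_P$ proves the lower bound. ∎

**Lemma 5.** Put $\delta=ke^{-r}(r+r^{-2})$. For every $P\in\Delta_k$,
$$\big|\mathbb E(\varphi_0-\hat U)^2-B(P)^2\big|\le C\delta .$$

*Proof.* Write $B=B(P)$. We have $B\le m_0\le ke^{-r}$ and $m_1\le ne^{-r}$.

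Suppose first that $r\le1$ and $kr^2<1$, or that $r>1$ and $kre^{-r}<1$. Each $\varphi_j$ is a sum of independent indicators. So both quantities being compared are at most
$$\mathbb E\varphi_0^2+\mathbb E\varphi_1^4\le C(m_0+m_0^2+m_1+m_1^4).$$
In the first case $n^2<k$, and this is at most $Ck^2\le C\delta$. In the second case $m_0,m_1\le kre^{-r}<1$, and it is again at most $C\delta$.

In all remaining cases $1+r^{-4}\le C\delta$. Put $t=t_P$ and
$$V=\varphi_0-2t\varphi_1+2t^2\varphi_2,\qquad W=\varphi_1-2t\varphi_2,\qquad D=2t^2-\frac{(W-2t)^2}{2(\varphi_2+1)}.$$
Expanding the square gives the exact identity $\varphi_0-\hat U=V+D$.

We have $\mathbb EV=B$. By independence and the relation $2t^2m_2=tm_1\le m_0$,
$$\operatorname{Var}V\le m_0+4t^2m_1+4t^4m_2\le m_0(1+4t+2t^2)\le C\delta .$$

Next, $\mathbb EW=0$. Thus $W$ is a sum of independent centered variables bounded by $1+2t$, with total variance at most $m_1+4t^2m_2\le(1+2t)^2m_2$. Rosenthal's inequality gives
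$$\mathbb E(W-2t)^8\le C(1+t)^8(1+m_2)^4.$$
The Chernoff bound $\Pr(\varphi_2\le m_2/2)\le e^{-m_2/8}$ gives $\mathbb E(\varphi_2+1)^{-4}\le C(1+m_2)^{-4}$. By Cauchy–Schwarz,
$$\mathbb ED^2\le C(1+t)^4\le C(1+r^{-4})\le C\delta .$$

Finally,
$$\mathbb E(V+D)^2-B^2=2B\,\mathbb ED+\mathbb E(V-B+D)^2 .$$
The first term is at most $Cke^{-r}(1+r^{-2})\le C\delta$ in absolute value. The second is at most $2\operatorname{Var}V+2\mathbb ED^2\le C\delta$. ∎

**Proof of Theorem 1.** By Lemma 4,
$$0\le k^2b(r)^2-\sup_PB(P)^2\le6kb(r)(1+r^{-2})\le C\delta .$$
Now apply Lemma 5. ∎

From (4), $a(r)\sim\sqrt{r/e}$ as $r\to0$ and $a(r)\to\alpha$ as $r\to\infty$. Hence $b(r)\asymp e^{-r}(1+r)^{-2}$, which gives the range stated after Theorem 1.

## 3. Optimal estimators

From now on $k$ is large, $\eta=1/\ell$ and $q=1-\eta$.

We first record some properties of $G$. In (5), $\theta\le\arctan(\pi/2)<\pi/3$. Put $s_0=\theta/\pi<1/3$. From the formula
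$$G=2L\int_0^{\sqrt{r/L}}\sqrt{1-\pi^2t^2}\,dt$$
we obtain
$$\sqrt{rL}\le G\le2\sqrt{rL},\qquad G=2\sqrt{rL}+O(r^{3/2}L^{-1/2}),\tag{6}$$
$$\partial_LG=s_0\le\min\{\tfrac13,\,2\sqrt{r/L}\},\qquad r\,\partial_rG=\sqrt{rL}\cos\theta\in[G/4,\,G].\tag{7}$$
Also $G\le G(\rho_0L,L)=(0.4637\ldots)L$.

This section uses the Poisson model. Given a bounded real sequence $(g_j)_{j\ge0}$ with $g_0=1$, define
$$\hat S_g=\sum_{j\ge1}(1-g_j)\varphi_j,\qquad F(\lambda)=e^{-\lambda}\sum_{j\ge0}g_j\frac{\lambda^j}{j!}.$$
Since $S(P)-\hat S_g=\sum_xg_{N_x}$, we have
$$\mathbb E(S(P)-\hat S_g)=\sum_xF(\lambda_x),\qquad \operatorname{Var}\hat S_g\le k\sup_jg_j^2.\tag{8}$$

**Proposition 6.** Suppose $r\ge\ell^{-3}$ and $r=o(\ell^{1/3})$. There are a sequence $g$ and a number $h=(\frac12+o(1))e^{-2\sqrt{r\ell}}$ such that, for all $P\in\Delta_k$, the estimator $\hat S_g$ has absolute bias at most $kh$ and variance at most $Ck^2h^2/\ell$.

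*Proof.* Put
$$u=qr,\qquad L=\ell-4r-10\log\ell,\qquad\tau=2\sqrt L,\qquad h=\tfrac12e^{-\tau\sqrt u}.$$
Then $\tau\sqrt u=2\sqrt{r\ell}+o(1)$. Define
$$f(z)=\frac h{2u}\Big[(\sqrt u+w)^2e^{\tau w}+(\sqrt u-w)^2e^{-\tau w}\Big],\qquad w^2=u-z .$$
The bracket is even in $w$, so $f$ is entire with real Taylor coefficients. Also $f(0)=1$. For real $z\ge u$, the number $w$ is imaginary and $|\sqrt u\pm w|^2=z$. Hence $|f(z)|\le hz/u$ there.

Write $e^zf(z)=\sum_j\gamma_jz^j/j!$ and set $g_j=q^j\gamma_j$. Then $g_0=1$ and $F(\lambda)=e^{-\eta\lambda}f(q\lambda)$. So $|F(\lambda)|\le h\lambda/r$ for $\lambda\ge r$, and by (8) the absolute bias is at most $hn/r=kh$.

For complex $z$ we have
$$2(\operatorname{Re}w)^2=|u-z|+u-\operatorname{Re}z\le2u+|z|-\operatorname{Re}z .$$
We also have $\tau|\operatorname{Re}w|\le L/2+2(\operatorname{Re}w)^2$ and $|\sqrt u\pm w|^2\le4u+2|z|$. Therefore
$$|e^zf(z)|\le h\,(4+2|z|/u)\,e^{L/2+2u+|z|}.$$
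Taking $z=0$ bounds $\gamma_0$. For $j\ge1$, Cauchy's estimate on $|z|=j$ and the inequality $j!\le e\sqrt j\,(j/e)^j$ give
$$|\gamma_j|\le e\sqrt j\,h\,(4+2j/u)\,e^{L/2+2u}.$$
Since $q^jj^{3/2}\le C\ell^{3/2}$ and $1/u\le2\ell^3$, it follows that
$$\sup_jg_j^2\le Ch^2\ell^9e^{L+4r}=Ch^2k/\ell .$$
The variance bound follows from (8). ∎

**Proposition 7.** Suppose $1/2\le r\le\rho_0\ell$. There is a sequence $g$ such that $\hat S_g$ has MSE at most $C\ell^{3/2}k^2e^{-2G(r,\ell)}$ for all $P\in\Delta_k$.

*Proof.* Take $\theta,s_0,G$ as in (5) with $L=\ell$. Define
$$\Psi(s)=\ell s+\pi r\cot\pi s,\qquad \gamma_j=\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}(1-1/s)^j\,e^{\Psi(s)+s^2}\,ds .$$
The $\gamma_j$ are real by conjugation symmetry. On the line of integration $|1-1/s|=1$ and $\cot\pi s$ is imaginary. Hence $|\gamma_j|\le e^{\ell/2}=\sqrt k$.

*Step 1: the bias function.* Summing under the integral gives
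$$H(\lambda):=e^{-\lambda}\sum_j\gamma_j\frac{\lambda^j}{j!}=\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}e^{\Psi(s)-\lambda/s+s^2}\,ds .$$
Because of the factor $e^{s^2}$, the line can be moved to $\operatorname{Re}s=\sigma$ for any $\sigma\in(0,1/2]$. Write
$$\Psi(s)-\lambda/s=\ell s+r(\pi\cot\pi s-1/s)-(\lambda-r)/s .$$
For $\lambda\ge r$, the term $-(\lambda-r)/s$ has nonpositive real part. The function $\pi\cot\pi s-1/s$ is bounded and continuous on $0\le\operatorname{Re}s\le1/2$, and imaginary on $\operatorname{Re}s=0$. Letting $\sigma\downarrow0$, dominated convergence gives
$$|H(\lambda)|\le\frac1{2\pi}\int_{\mathbb R} e^{-\xi^2}d\xi<1\qquad(\lambda\ge r).$$

*Step 2: the size of $\gamma_0=H(0)$.* We have $\Psi(s_0)=G$ and $\Psi'(s_0)=0$. Also
$$\Lambda:=\tfrac12s_0^2\Psi''(s_0)=\ell s_0\,\theta\cot\theta\asymp r/s_0\asymp\sqrt{r\ell}.$$
Integrate along $s=s_0(1+iv)$, $v\in\mathbb R$. For $|v|\le1$ we have $|\Psi'''(s)|\le Cr/s_0^4$, so
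$$\Psi(s)-G=-\Lambda v^2+O(\Lambda|v|^3).$$
For every real $v$,
$$\operatorname{Re}\cot(\theta+i\theta v)=\frac{\sin\theta\cos\theta}{\sin^2\theta+\sinh^2(\theta v)}\le\frac{\cot\theta}{1+v^2}.$$
Hence $\operatorname{Re}\Psi(s)-G\le-c\Lambda\min(v^2,1)$.

The range $|v|>1$ therefore contributes $O(e^{G-c\Lambda})$ to $\gamma_0$. On $|v|\le1$, substitute $v=x/\sqrt\Lambda$. By dominated convergence, this range contributes
$$(1+o(1))\,\frac{s_0\,e^{G+s_0^2}}{2\sqrt{\pi\Lambda}}.$$
This holds along any sequence of admissible $(k,r)$ with $k\to\infty$, and so it holds uniformly. Since $\Lambda\ge c\sqrt\ell$ and $s_0^2/\Lambda\asymp s_0/\ell\ge c\ell^{-3/2}$, we obtain $\gamma_0\ge c\ell^{-3/4}e^G$.

Now set $g_j=\gamma_j/\gamma_0$. By (8), the squared bias and the variance are each at most $k^2/\gamma_0^2$. ∎

## 4. The minimax lower bound

Let $0<r\le\rho_0\ell$. In this section put
$$n_1=k\max(r,\ell^{-2}),\qquad\tilde r=(1+3\eta)\frac{n_1}k,\qquad L=\ell+2\log\ell,\qquad\zeta=e^{-L/2}=\frac1{\ell\sqrt k}.$$
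For large $k$ we have $\tilde r\le\rho_0L$. Let $\theta$ and $s_0$ correspond to the pair $(\tilde r,L)$, and write $\tilde G=G(\tilde r,L)$. All estimates are uniform in $r$.

**Proposition 8.** In either model, every estimator has worst-case MSE at least $(1-o(1))\frac{k^2}4e^{-2\tilde G}$. Moreover, for some $P\in\Delta_k$, its error is at least $(1-o(1))\frac k2e^{-\tilde G}$ with probability at least $\frac12-o(1)$.

### 4.1 Two functions on a strip

Let $\Sigma=\{s:0\le\operatorname{Re}s\le1/2\}$, and define
$$z(s)=s^2\Big(\frac{\pi^2\tilde r}{\sin^2\pi s}-L\Big),\qquad\Phi(s)=2Ls+\pi\tilde r\Big(\cot\pi s-\frac{\pi s}{\sin^2\pi s}\Big).$$
These are the saddle-point data of the preceding proof: with parameters $(\tilde r,L)$, they equal $-s^2\Psi'$ and $\Psi-z/s$.

The singularities at $0$ are removable, so both functions are holomorphic near $\Sigma$. The functions $z+Ls^2$ and $\Phi-2Ls$ are bounded on $\Sigma$. The only zero of $z$ in $\Sigma$ is $s_0$, and
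$$z'(s_0)=-2\pi Ls_0^2\cot\theta,\qquad\Phi(s_0)=\tilde G .\tag{9}$$

*On the left edge* $s=i\xi$, the function $\Phi$ is imaginary, and
$$z(i\xi)=\tilde r\Big(\frac{\pi\xi}{\sinh\pi\xi}\Big)^2+L\xi^2\in\big[\tilde r,\ L(1+\xi^2)\big].\tag{10}$$
The lower bound uses $(x/\sinh x)^2\ge1-\tanh^2x\ge1-x^2$ and $L\ge\pi^2\tilde r$.

*On the right edge* $s=\frac12+i\xi$, we have $z=-\kappa s^2$, where
$$\kappa=L-\frac{\pi^2\tilde r}{\cosh^2\pi\xi}\in[4\tilde r,L].$$
The inequality $\kappa\ge4\tilde r$ is what determines the value of $\rho_0$. Direct calculation gives $|z|-\operatorname{Re}z=\kappa/2$ and $\operatorname{Re}\Phi=(L+\kappa)/2$. Thus, on this edge,
$$\tilde r\le|z|\le L(1+\xi^2),\qquad\operatorname{Re}\Phi=L/2+|z|-\operatorname{Re}z .\tag{11}$$

The bounded harmonic function $\operatorname{Re}\Phi$ is nonnegative on both edges, and hence on $\Sigma$. It follows that
$$I(s)=q\,\frac{s_0-s}{s_0+s}\,e^{-\Phi(s)}$$
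satisfies $|I|\le q$ on $\Sigma$ and $I(s_0)=0$. By (11), on the right edge,
$$|I|\le\zeta\,e^{\operatorname{Re}z-|z|}\le\zeta .\tag{12}$$

Let $K(s)=s_0/\big(\pi(s_0^2-s^2)\big)$. Then $K(i\xi)$ is a Cauchy probability density in $\xi$. Since $s_0<1/3$, we have $|K(s)|\le C|s|^{-2}$ on the right edge. If $A$ is holomorphic near $\Sigma$ and bounded on $\Sigma$, the residue theorem gives
$$\int_{\mathbb R}(AK)(i\xi)\,d\xi=A(s_0)+\int_{\mathbb R}(AK)(\tfrac12+i\xi)\,d\xi .\tag{13}$$

### 4.2 The mixing measures

Let $\mu_\pm$ be the image under $\xi\mapsto z(i\xi)$ of the positive measure
$$\operatorname{Re}\frac{1\pm I(i\xi)}{1\mp I(i\xi)}\;K(i\xi)\,d\xi .$$
Let $\nu$ be the image under $\xi\mapsto|z(\frac12+i\xi)|$ of the probability measure $d\xi/\big(2\pi(\frac14+\xi^2)\big)$. By (10) and (11), all three measures are supported on $[\tilde r,\infty)$. For $j\ge1$, put $Q_j(\lambda)=e^{-\lambda}\lambda^{j-1}/j!$.

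**Lemma 9.**

1. Each of $\mu_\pm$ has total mass $1+O(\zeta)$, and $(\mu_\pm+\nu)\big((\sqrt k,\infty)\big)\le C\ell^{3/2}k^{-1/4}$.
2. $\int(\tilde r/\lambda)\,d(\mu_+-\mu_-)\ge(1-o(1))e^{-\tilde G}$.
3. $\big|\int Q_j\,d(\mu_+-\mu_-)\big|\le C\zeta\int Q_j\,d\nu$ for all $j\ge1$.

*Proof.* (1) For the total mass, apply (13) to $A=\pm2I/(1\mp I)$ and use (12). For the tail, note that the densities defining $\mu_\pm$ are at most $2\ell K(i\xi)$. By (10) and (11), $|z|>\sqrt k$ forces $|\xi|\ge ck^{1/4}\ell^{-1/2}$ on either edge. Integrating the Cauchy tails gives the bound.

(2) Put
$$J=\frac{1+I}{1-I}-\frac{1-I}{1+I}=\frac{4I}{1-I^2}.$$
Then $\mu_+-\mu_-$ is the image of $\operatorname{Re}J(i\xi)\,K(i\xi)\,d\xi$, and $|J|\le C|I|$ on the right edge.

Apply (13) to $A=\tilde rJ/z$, whose singularity at $s_0$ is removable, and take real parts. The right-edge integral is $O(\zeta)$ by (11) and (12). This is $o(e^{-\tilde G})$ because $\tilde G\le0.47L$. We have $J'(s_0)=-2qe^{-\tilde G}/s_0$ and $\tilde r=L\sin^2\theta/\pi^2$, so (9) gives
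$$A(s_0)=q\,e^{-\tilde G}\,\frac{\sin^3\theta}{\theta^3\cos\theta}\ge q\,e^{-\tilde G}.$$
For the last inequality, note that the derivative of $\sin\theta\,(\cos\theta)^{-1/3}$ is $\frac23(\cos\theta)^{2/3}+\frac13(\cos\theta)^{-4/3}$. This is at least $1$ by the AM–GM inequality.

(3) Apply (13) to $A=(Q_j\circ z)J$. This function is bounded on $\Sigma$ because $z+Ls^2$ is bounded, and it vanishes at $s_0$. Since $|Q_j(z)|=e^{|z|-\operatorname{Re}z}Q_j(|z|)$, inequality (12) gives $|A|\le C\zeta\,Q_j(|z|)$ on the right edge. The claim follows from $|K(s)|\le C|s|^{-2}$ and the definition of $\nu$. ∎

### 4.3 Proof of Proposition 8

Under hypothesis $\pm$, let $\lambda_1,\dots,\lambda_S$ be the points of a Poisson process with intensity
$$n_1\,\lambda^{-1}\,(\mu_\pm+2\eta\nu)(d\lambda).$$
Given the points, draw independent counts $N_i\sim\mathrm{Poi}(\lambda_i)$. Let $\varphi=(\varphi_j)_{j\ge1}$ be their fingerprint, where $\varphi_j=\#\{i:N_i=j\}$.

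*Step 1: the fingerprints are indistinguishable.* By the marking theorem for Poisson processes, the $\varphi_j$ are independent Poisson variables with means
$$m_j^\pm=n_1\int Q_j\,d(\mu_\pm+2\eta\nu).$$
We have $\mathrm{KL}(\mathrm{Poi}(x)\,\|\,\mathrm{Poi}(y))\le(x-y)^2/y$ and $\sum_jQ_j(\lambda)\le1/\lambda$. By Lemma 9(3), the Kullback–Leibler divergence between the two laws of $\varphi$ is at most
$$\sum_j\frac{(m_j^+-m_j^-)^2}{m_j^-}\le\frac{C\zeta^2n_1}{\eta}\sum_j\int Q_j\,d\nu\le\frac{C\zeta^2n_1}{\eta\,\tilde r}\le\frac C\ell .$$
By Pinsker's inequality, their total variation distance is $o(1)$.

*Step 2: the support sizes are separated.* The number of points $S$ is Poisson, with mean $\sigma_\pm\le(1+3\eta)n_1/\tilde r=k$. By Lemma 9(2),
$$d:=\tfrac12(\sigma_+-\sigma_-)\ge(1-o(1))\tfrac k2e^{-\tilde G}\ge k^{0.52}.$$
By Chebyshev's inequality, $|S-\sigma_\pm|\le k^{0.51}=o(d)$ with probability $1-o(1)$.

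*Step 3: the normalized rates lie in $\Delta_k$.* Let $M=\sum_i\lambda_i$. Then $\mathbb EM=n_1(1+2\eta+O(\zeta))$. The sum of the points not exceeding $\sqrt k$ has variance at most $2n_1\sqrt k$. By Lemma 9(1), the sum of the other points has mean at most $Cn_1\ell^{3/2}k^{-1/4}$. Since $n_1\ge k/\ell^2$, we get $\mathbb E|M-\mathbb EM|=o(\eta n_1)$. So, with probability $1-o(1)$,
$$(1+\eta)n_1\le M\le(1+3\eta)n_1 .\tag{14}$$
On this event every $\lambda_i/M$ is at least $1/k$, and in particular $S\le k$. Give the points uniformly random distinct labels in $\{1,\dots,k\}$. The masses $\lambda_i/M$ then define a random $P\in\Delta_k$ with $S(P)=S$.

*Step 4: simulating the sample.* Fix an estimator $\hat S$, possibly randomized. Define a randomized function $T$ of $\varphi$ as follows. Draw a uniformly random word over $\{1,\dots,k\}$ with fingerprint $\varphi$. Independently draw the sample size $N$ of the model. Let $T$ be the value of $\hat S$ on the first $N$ letters. If no such word exists, or the word is too short, let $T=0$.

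Condition on points satisfying (14). By symmetry, the word has the same law as the word obtained by writing the label of each point $i$ exactly $N_i$ times and shuffling. Given $P$, that word is an i.i.d. sample from $P$ of length $\mathrm{Poi}(M)$. Its length is at least $N$ with probability $1-o(1)$, because $n\le n_1$ and $\eta^2n_1\to\infty$. Hence the conditional law of $T$ is within $o(1)$ in total variation of the law of $\hat S$ on a true sample from the randomly labelled $P$.

*Step 5: conclusion.* Let $W(x)=\min(4,x^2/d^2)$. This function is bounded and $(4/d)$-Lipschitz. For every real $t$,
$$W(t-\sigma_+)+W(t-\sigma_-)\ge2 .$$
Using Steps 2–4 and then Step 1, we obtain
$$\sup_{P\in\Delta_k}\frac{\mathbb E(\hat S-S(P))^2}{d^2}\ge\frac12\sum_\pm\mathbb E_\pm W(T-\sigma_\pm)-o(1)\ge1-o(1).$$
Likewise, every real $t$ is at distance at least $d$ from $\sigma_+$ or from $\sigma_-$. Step 1 gives $\sum_\pm\Pr_\pm(|T-\sigma_\pm|\ge d)\ge1-o(1)$. By Steps 2–4, some $P\in\Delta_k$ then satisfies
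$$\Pr\big(|\hat S-S(P)|\ge d-k^{0.51}\big)\ge\tfrac12-o(1).\qquad∎$$

## 5. Proofs of Theorem 2 and Corollary 3

Write $G=G(r,\ell)$. By (6), $G=2\sqrt{r\ell}+o(1)$ when $r=o(\ell^{1/3})$.

**Proof of Theorem 2.** If $r<\ell^{-2}$, then $G$ and $\tilde G$ are $o(1)$. The constant estimator $k/2$ and Proposition 8 give $R^*_{n,k}\sim k^2/4$, which proves both parts in this range. Assume from now on that $r\ge\ell^{-2}$.

*Lower bounds.* Apply (7), first increasing $\ell$ to $\ell+2\log\ell$ and then $r$ to $\tilde r$. This gives
$$\tilde G-G\le\min\Big\{C\sqrt{r/\ell}\,\log\ell,\ \ \tfrac23\log\ell+C\Big\}.\tag{15}$$
In case (a) the right side is $o(1)$, so Proposition 8 gives the required bound. In case (b), Proposition 8 gives $R^*_{n,k}\ge c\,\ell^{-4/3}k^2e^{-2G}$, which suffices.

*Upper bounds in the Poisson model.* Proposition 6 proves (a), and also (b) for $r\le1$. Proposition 7 proves (b) for $r>1$.

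*Upper bounds in the fixed-size model.* Draw $N'\sim\mathrm{Poi}(qn)$. If $N'\le n$, apply the Poisson estimator for mean $qn$ to the first $N'$ observations. Otherwise output $0$.

The second case has probability at most $e^{-cn/\ell^2}\le e^{-ck/\ell^4}$. Both estimators of Section 3 are bounded by $k^2$, so the bias and variance change by $o(1)$. Averaging over $N'$ removes the randomization, preserves the bias and does not increase the variance. Finally, by (7), replacing $r$ with $qr$ changes $G$ by $O(\sqrt{r/\ell})$. This is $o(1)$ in case (a) and $O(1)$ in case (b). ∎

**Proof of Corollary 3.** Let $k^{-0.46}\le\epsilon\le\epsilon_0$. Put $G_*=\log\frac1{2\epsilon}$, which is bounded away from $0$, and define $r_*$ by $G(r_*,\ell)=G_*$. By (6), $r_*\ge G_*^2/(4\ell)$. Since $G_*\le0.46\,\ell$, the ratio $r_*/\ell$ is bounded above by a constant smaller than $\rho_0$. We show that $n^*(k,\epsilon)\sim kr_*$. Fix a small $t>0$.

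Take $n=\lfloor(1-t)kr_*\rfloor$. By (7), $G\le(1-ct)G_*$. By (6) and (15), $\tilde G=(1+o(1))G$. Hence $\frac12e^{-\tilde G}/\epsilon$ is eventually at least a constant greater than $1$. By Proposition 8, every estimator has error at least $\epsilon k$ with probability at least $\frac12-o(1)$ for some $P\in\Delta_k$. The same holds for smaller sample sizes, since observations can be discarded.

Now take $n=\lceil(1+t)kr_*\rceil$, so that $G\ge(1+ct)G_*$.

- If $r\le1$, use the fixed-size version of Proposition 6. Its absolute bias is at most $(\frac12+o(1))ke^{-G}$, which is at most a fixed fraction less than $1$ of $\epsilon k$. Its standard deviation is $o(\epsilon k)$. By Chebyshev's inequality, the failure probability is $o(1)$.
- If $r>1$, then $G\ge\sqrt\ell$. Theorem 2(b) gives MSE at most $\ell^2k^2e^{-2G}=o(\epsilon^2k^2)$, so the failure probability is again $o(1)$.

Since $t$ was arbitrary, $n^*(k,\epsilon)\sim kr_*$. If $\epsilon=k^{-o(1)}$, then (6) gives $r_*\sim G_*^2/(4\ell)$. If $\epsilon=k^{-\beta}$, then (5) gives $r_*/\ell\to\pi^{-2}\sin^2\theta$, where $\theta+\sin\theta\cos\theta=\pi\beta$. ∎

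## References

1. A. Chao. Nonparametric estimation of the number of classes in a population. *Scandinavian Journal of Statistics* 11 (1984), 265–270.
2. N. Rajaraman, P. Chandra, A. Thangaraj and A. T. Suresh. Convergence of Chao unseen species estimator. arXiv:2001.04130.
3. G. Valiant and P. Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. *STOC* 2011, 685–694.
4. Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Annals of Statistics* 47 (2019), 857–883. arXiv:1504.01227.
5. I. Chien and O. Milenkovic. Regularized weighted Chebyshev approximations for support estimation. arXiv:1901.07506.
6. Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
7. R. Ferreira Pinto Jr. and N. Harms. Testing support size more efficiently than learning histograms. arXiv:2410.18915.
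8. Q. Wang. Optimal support size testing. arXiv:2610.18723.
9. N. I. Akhiezer. *Theory of Approximation*. Ungar, 1956.
10. D. N. Clark. One dimensional perturbations of restricted shifts. *Journal d'Analyse Mathématique* 25 (1972), 169–191.
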